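\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\rsat}{\operatorname{rsat}}
\newcommand{\orsat}{\operatorname{orsat}}

\title{The sharp degree threshold for clique-saturated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $K_s$-saturated graph on $n$ vertices has maximum degree at least $\sqrt{(s-2)n}-O(1)$. We prove that this bound is asymptotically sharp for every $s\ge3$, even for regular graphs. More precisely, there is $c=c(s)>0$ such that, for all large $n$, a $d$-regular $K_s$-saturated graph on $n$ vertices exists whenever $nd$ is even and $\sqrt{(s-2)n}+n^{0.41}\le d\le cn$.

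For $s=3$ this gives triangle-free graphs of diameter two and degree $(1+o(1))\sqrt n$, which settles the asymptotics in a problem of Erd\H os and Pach. For general $s$ it determines asymptotically the least maximum degree studied by Hanson and Seyffarth and by Alon, Erd\H os, Holzman and Krivelevich. It also shows that the regular saturation number $\rsat(n,K_s)$ of Gerbner, Patk\'os, Tuza and Vizer exists for all large $n$ and equals $(\frac12\sqrt{s-2}+o(1))n^{3/2}$.
\end{abstract}

\section{Introduction}

A graph is \emph{$K_s$-saturated} if it contains no $K_s$, but adding any edge creates one. Throughout, $s\ge3$ is fixed and $t=s-2$. Call a pair of vertices \emph{covered} if their common neighbourhood contains a $K_t$. A $K_s$-free graph is $K_s$-saturated exactly when all its non-adjacent pairs are covered.

Suppose all non-adjacent pairs are covered in an $n$-vertex graph of maximum degree $\Delta$. Counting paths of length two from a vertex gives $\Delta(\Delta-1)\ge t(n-1-\Delta)$, so
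\begin{equation}\label{eq:moore}
\Delta\ge\sqrt{tn}-t .
\end{equation}
For $s=3$ this is the counting behind the Moore bound for diameter two. We show that \eqref{eq:moore} is asymptotically sharp.

\subsection*{Previous results}

Let $D_s(n)$ be the least maximum degree of a $K_s$-saturated graph on $n$ vertices. Then $D_3(n)$ is the least maximum degree of a triangle-free graph of diameter two. Estimating it is a problem of Erd\H os and Pach; see \cite[Problem 133]{Bloom} and \cite{Alon}. After work of Hanson and Seyffarth \cite{HS}, F\"uredi and Seress \cite{FS} proved in 1994 that
\[
D_3(n)\le(2/\sqrt3+o(1))\sqrt n .
\]
To our knowledge this has remained the best bound. Alon has suggested that $D_3(n)\sim\sqrt n$ (see \cite{Bloom}). For general $s$, Alon, Erd\H os, Holzman and Krivelevich \cite{AEHK} proved that $D_s(n)\le 2s\sqrt n$ for large $n$. As noted in \cite{Timmons}, an asymptotic formula was not known even for $s=3$.

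Gerbner, Patk\'os, Tuza and Vizer \cite{GPTV} introduced $\rsat(n,F)$, the least number of edges of a regular $F$-saturated graph on $n$ vertices, if there is one. Their main open question is for which $F$ it exists for all large $n$, and they name cliques as an open case. They proved existence for $K_3$. For each $s$ they also constructed regular $K_s$-saturated graphs of degree $O(n(\log\log n)^2/\log n)$ for infinitely many $n$. Timmons \cite{Timmons} proved existence for $K_4$ and $K_5$, and for larger cliques when $n$ lies in certain residue classes, using graphs of linear degree. He also observed that the sum-free sets of Haviv and Levy \cite{HL} give $\rsat(n,K_3)=\Theta(n^{3/2})$, and left the constant as an open problem. Odd cycles and matchings are treated in \cite{DT} and \cite{YYZ}. As far as we know, existence for all large $n$ was open for $s\ge6$, and the order of magnitude was open for $s\ge4$.

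\subsection*{New results}

\begin{theorem}\label{thm:main}
For every $s\ge3$ there are $c>0$ and $n_0$ with the following property. If $n\ge n_0$ and $d$ are integers such that $nd$ is even and
\[
\sqrt{(s-2)n}+n^{0.41}\le d\le cn,
\]
then there is a $d$-regular $K_s$-saturated graph on $n$ vertices.
\end{theorem}

Taking the least even $d$ in this range and using \eqref{eq:moore} gives the following.

\begin{corollary}\label{cor:main}
Fix $s\ge3$. Then $\rsat(n,K_s)$ exists for all large $n$, and
\[
D_s(n)=\sqrt{(s-2)n}+O(n^{0.41}),\qquad
\rsat(n,K_s)=\tfrac12\sqrt{s-2}\;n^{3/2}+O(n^{1.41}).
\]
In particular, for every large $n$ there is a regular triangle-free graph of diameter two with $n$ vertices and degree $(1+o(1))\sqrt n$.
\end{corollary}

The paper \cite{GPTV} also studies $\orsat(n,K_s)$, for which the graph need not be $K_s$-free, and proves that $\liminf \orsat(n,K_s)/n^{3/2}=\frac12\sqrt{s-2}$. Since \eqref{eq:moore} does not use $K_s$-freeness, Corollary~\ref{cor:main} shows that this is a true limit, and that forbidding $K_s$ costs nothing asymptotically.

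\subsection*{The idea}

Consider $s=3$. The polarity graph of order $p$ \cite{Brown,ERS} has diameter two, about $p^2$ vertices and degree about $p$. Almost all its edges lie in triangles, but these triangles are edge-disjoint. Replace each vertex $x$ by an affine plane of order $k\ge p$, the \emph{fibre} over $x$, and give each triangle at $x$ its own parallel class of lines. Replace each edge by $k$ copies of $K_{k,k}$ that match the lines of the two relevant parallel classes.

Two edges at $x$ from different triangles use non-parallel lines, and these lines meet. So any two vertices in distinct non-adjacent fibres have a common neighbour. Two edges from the same triangle use the same lines. We can choose the matchings so that going round a triangle moves every line, and then no triangle survives. The new graph has about $p^2k^2$ vertices and degree about $pk$, so it still meets the Moore bound asymptotically. For general $s$ we use $t$ layers in each fibre.

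It remains to cover the pairs in equal or adjacent fibres and to make all degrees exactly $d$. We do both by adding edges inside the fibres. Section~\ref{sec:gadget} describes a gadget for this purpose, Section~\ref{sec:completion} builds the graphs inside the fibres, and Section~\ref{sec:construction} assembles the construction.

We write $[k]=\{1,\dots,k\}$. Implied constants depend only on $t$. All $o(\cdot)$ terms are as $n\to\infty$, uniformly in the other variables. Besides Hall's theorem, Chernoff's bound and the prime number theorem, we use the theorem of Baker, Harman and Pintz \cite{BHP}: for all large $x$ there is a prime in $[x-x^{0.525},x]$.

\section{The gadget}\label{sec:gadget}

Fix the constants
\[
L=(t+1)(10t-3),\qquad N=tL,\qquad \varepsilon=\frac1{300N}.
\]
Note that $N\ge14$, $N>3t$ and $(t+1)\mid N$.

A list $(a_1,\dots,a_k)$ of non-negative integers encodes the binary word $1^{a_1}0\,1^{a_2}0\cdots1^{a_k}0$. Take the three lists
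\[
(t,t,t-1,1,t-1),\qquad (t,t-1,t,1,t-1),\qquad (t,t,t,t),
\]
and append to each of them $(t+1)(5t-4)$ copies of $(t,t-1)$. Each resulting word has length
\[
4(t+1)+(2t+1)(t+1)(5t-4)=N.
\]
Number the positions $0,\dots,N-1$, and let $S,S',S^+\subseteq\Z_N$ be the sets of positions of the ones in the three words. A \emph{pattern} is a translate of one of these sets. Put $\sigma=|S|$. Then $|S'|=\sigma$ and $|S^+|=\sigma+1$.

\begin{lemma}\label{lem:pattern}
Every pattern $P$ has the following properties.
\begin{enumerate}
\item[(a)] $P$ does not contain $t+1$ consecutive elements, but $P\cup\{z\}$ does for every $z\notin P$.
\item[(b)] For every residue class modulo $t+1$, $P$ contains $t$ consecutive elements outside that class.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(c)] The $N$ translates of $S$ contain each element of $\Z_N$ exactly $\sigma$ times. For every $z\in\Z_N$ there is also a list of $N$ patterns, one of size $\sigma+1$ and the rest of size $\sigma$, which contain $z$ exactly $\sigma+1$ times and every other element exactly $\sigma$ times.
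\end{enumerate}
\end{lemma}

\begin{proof}
In each of the three full lists, all entries are at most $t$, and any two cyclically consecutive entries have sum at least $t$. This gives (a). The appended part has at least $t+1$ runs of $t$ ones, whose starting points advance in steps of $2t+1\equiv-1\pmod{t+1}$. This gives (b).

The first statement of (c) is clear. Writing $e_z$ for the indicator of $\{z\}$, we read off from the words that
\[
\one_{S^+}-\one_S=e_{3t+1}-e_{3t+2}+e_{3t+3},\qquad \one_{S'}-\one_S=e_{2t+1}-e_{2t}.
\]
In the list of all translates of $S$, replace $S$ by $S^+$ and replace $S+(t+1)$ by $S'+(t+1)$. The sum of the indicators changes by exactly $e_{3t+3}$. Translating the list gives any other $z$.
\end{proof}

Let $r$ be a multiple of $t+1$ and let $M$ be a set of size $r$. Define a graph $\Gamma_r$ on $\Z_N\times M$ by joining $(z,\mu)$ to $(z',\mu')$ if
\[
\mu=\mu'\ \text{ and }\ z-z'\in\{\pm1,\dots,\pm t\},\qquad\text{or}\qquad
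\mu\ne\mu'\ \text{ and }\ z\not\equiv z'\pmod{t+1}.
\]
The residue of $z$ modulo $t+1$ is the \emph{colour} of $(z,\mu)$. This colouring is proper. For $t=1$ the graph $\Gamma_r$ is complete bipartite with a sparse subgraph removed; graphs of this kind are also used in \cite{FS}. We name four kinds of vertex sets.
\begin{itemize}
\item A \emph{module} is a set $\Z_N\times\{\mu\}$, which we identify with $\mu$.
\item A \emph{bundle} is a set $\{lt+1,\dots,lt+t\}\times\{\mu\}$ with $0\le l<L$. It spans a $K_t$.
\item A \emph{socket} is a set $P\times\{\mu\}$, where $P$ is a pattern.
\item Each colour class has size $Nr/(t+1)$, a multiple of $N$. We fix a partition of the vertices into $r$ independent sets of size $N$ and call these sets \emph{teams}.
\end{itemize}

\begin{lemma}\label{lem:socket}
A socket $W$ contains a $K_t$ but no $K_{t+1}$. Every vertex of $\Gamma_r$ outside $W$ is adjacent to all vertices of some $K_t$ in $W$.
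\end{lemma}

\begin{proof}
Since $N>3t$, the cliques in a module are exactly the subsets of intervals of $t+1$ consecutive elements. Lemma~\ref{lem:pattern}(a) now gives the first statement, and also the second for vertices in the module of $W$. For vertices in other modules use Lemma~\ref{lem:pattern}(b).
\end{proof}

Let $F$ be a $K_s$-free graph and let $g$ be a copy of $\Gamma_r$ disjoint from $F$. A \emph{link from $F$ to $g$} is a bipartite graph between them such that the neighbourhood in $g$ of each vertex of $F$ is a socket, and adjacent vertices of $F$ use sockets in different modules.

\begin{lemma}\label{lem:link}
The union of $F$, $g$ and a link from $F$ to $g$ is $K_s$-free. In it, every non-adjacent pair $v\in F$, $u\in g$ is covered.
\end{lemma}

\begin{proof}
Both $F$ and $g$ are $K_s$-free. A clique meeting both has only one vertex in $F$, and its other vertices lie in a socket. So it has at most $t+1$ vertices. The second statement follows from Lemma~\ref{lem:socket} applied to the socket of $v$.
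\end{proof}

\section{Saturated graphs with prescribed degrees}\label{sec:completion}

In this section $m$ and $r$ are integers depending on $n$, with
\begin{equation}\label{eq:mr}
(t+1)\mid r,\qquad r\ge20(t+1),\qquad m\ge n^{0.1}r .
\end{equation}
Let $V$ be a set of at most $n$ vertices. It consists of disjoint copies of $\Gamma_r$, called \emph{groups}, and $O(1)$ further vertices, called \emph{loose}. The groups are divided into five \emph{classes}, indexed by $\Z_5$, each containing $(1/5+o(1))m$ groups. We are given the following data.
\begin{enumerate}
\item[(H1)] A graph on $V$ whose edges are called \emph{conflicts}. No edge of a group is a conflict, and each vertex has conflicts with at most $\varepsilon r$ vertices of each group. Two vertices or vertex sets are \emph{compatible} if there is no conflict between them.
\item[(H2)] At most $n^2$ \emph{requests}. A request is a pair $(v,\mathcal Q)$, where $v\in V$ and $\mathcal Q$ is a set of bundles. These bundles lie in distinct modules, each of which is compatible with $v$, and every class contains at least $n^{0.05}r$ of them.
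\item[(H3)] Integers $h(v)=(2\sigma/5+\kappa+o(1))m$ for $v\in V$, with even sum. Here $\kappa\in[\varepsilon,2\varepsilon]$ does not depend on $v$.
\end{enumerate}

\begin{proposition}\label{prop:completion}
For large $n$ there is a $K_s$-saturated graph $H$ on $V$ such that:
\begin{itemize}
\item $H$ contains all edges of the groups and no conflict;
\item for each request $(v,\mathcal Q)$, the vertex $v$ is adjacent to all vertices of some bundle in $\mathcal Q$;
\item $\deg_H(v)=h(v)$ for all $v\in V$.
\end{itemize}
\end{proposition}

\begin{proof}
A \emph{piece} is a group or a single loose vertex. Put the loose vertices in class $0$, and call two pieces \emph{neighbouring} if their classes differ by $\pm1$. The graph $H$ will consist of the groups and of exactly one conflict-free link, in one of the two directions, between each two neighbouring pieces.

Since $C_5$ has no triangle, a clique of any such $H$ meets at most two pieces. By Lemma~\ref{lem:link}, $H$ is $K_s$-free and all non-adjacent pairs in neighbouring pieces are covered. We choose a small proportion of the links at random, in order to cover the other pairs and satisfy the requests. We then choose the remaining links to correct the degrees.

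\medskip\noindent
\textbf{Step 1: one random link.}
Let $F$ and $g$ be distinct groups. We construct a random conflict-free link from $F$ to $g$, of maximum degree at most $5N$, such that the following hold for some $c_1=c_1(t)>0$.
\begin{enumerate}
\item[(P1)] If $v\in F$, and $Q$ is a bundle of $g$ whose module is compatible with $v$, then $v$ is joined to all of $Q$ with probability at least $c_1/r$.
\item[(P2)] Two distinct non-adjacent vertices of $F$ receive the same socket with probability at least $c_1/r$.
\end{enumerate}

Split the modules of $g$ into two sets of sizes $\lfloor r/2\rfloor$ and $\lceil r/2\rceil$. Toss a fair coin to declare the modules of one set \emph{open}. Each open module $\mu$ draws two vertices $v_\mu,v'_\mu\in F$ and a translate $P_\mu$ of $S$, with all draws uniform and independent. Call $\mu$ \emph{successful} if $v_\mu$ and $v'_\mu$ are equal or non-adjacent, both are compatible with $\mu$, and neither is drawn by another module. In that case join both to $P_\mu\times\{\mu\}$.

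Using the colouring, split the remaining vertices of $F$ into at most $r/5+t+1\le r/4$ independent sets of size at most $5N$. Each set is incompatible with at most $5N\varepsilon r=r/60$ modules of $g$. So we can greedily assign to the sets distinct compatible modules that are not open. Join all vertices of a set with assigned module $\mu$ to $S\times\{\mu\}$. This gives a conflict-free link of maximum degree at most $5N$.

Condition on the coin and on the draws of an open module $\mu$. The probability that another module draws $v_\mu$ or $v'_\mu$ is at most $2r\cdot2/(Nr)<1/2$.

For (P1), let $\mu$ be the module of $Q$. The vertices of $F$ that have the colour of $v$ and are compatible with $\mu$ form a proportion at least $\frac1{t+1}-\varepsilon\ge\frac1{2t+2}$ of $F$. Consider the event that $\mu$ is open, $v_\mu=v$, the vertex $v'_\mu$ is one of these vertices, $P_\mu\times\{\mu\}\supseteq Q$, and $\mu$ is successful. Its probability is at least
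\[
\frac12\cdot\frac1{Nr}\cdot\frac1{2t+2}\cdot\frac1N\cdot\frac12 .
\]
For (P2), at least $r/2$ modules are compatible with both vertices. Each of them is open, draws this pair and is successful with probability at least $1/(4N^2r^2)$. These events are disjoint, so (P2) follows.

\medskip\noindent
\textbf{Step 2: covering pairs and satisfying requests.}
Put $\delta=n^{-0.01}$. Each pair $\{F,g\}$ of neighbouring groups receives a random link from $F$ to $g$ with probability $\delta$, receives one from $g$ to $F$ with probability $\delta$, and otherwise is left \emph{idle}.

A loose vertex $v$ has $k=(2/5+o(1))m$ neighbouring groups, so $0\le h(v)-\sigma k\le k$. In each of these groups, join $v$ to a socket in a uniformly random compatible module. As the pattern use a uniformly random translate of $S^+$ in a fixed set of $h(v)-\sigma k$ groups, and a uniformly random translate of $S$ in the others. Then $v$ has degree exactly $h(v)$, and its links satisfy (P1). The choices for different pairs of pieces are independent.

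Let $v,v'$ be distinct non-adjacent vertices whose pieces are equal or not neighbouring. Some class is adjacent in $C_5$ to both of their classes. For each group $g$ in that class, we claim that $v$ and $v'$ are joined to a common $K_t$ in $g$ with probability $\Omega(\delta^2/r)$. If they lie in the same group, this follows from (P2). Otherwise, fix a bundle in each of the at least $r/2$ modules of $g$ compatible with both. By (P1) and independence, both vertices are joined to all of a given such bundle with probability at least $(\delta c_1/r)^2$. These events are disjoint, and the claim follows. Different groups $g$ give independent trials. So the pair is left uncovered with probability at most
\[
\exp(-\Omega(\delta^2m/r))\le\exp(-\Omega(n^{0.08})).
\]

Next let $(v,\mathcal Q)$ be a request. A group $g$ that neighbours the piece of $v$ and contains $k_g$ bundles of $\mathcal Q$ satisfies the request with probability at least $k_g\delta c_1/r$, again by (P1) and disjointness. So the request fails with probability at most $\exp(-\delta c_1n^{0.05})=\exp(-c_1n^{0.04})$.

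Finally, by Chernoff's bound, a given group lies in more than $2\delta m$ non-idle pairs of groups with probability at most $e^{-\delta m/3}$. By the union bound we can fix an outcome in which none of these bad events occurs.

\medskip\noindent
\textbf{Step 3: the degree deficits.}
It remains to choose the links for the idle pairs. For a vertex $v$ in a group $g$, put
\[
f(v)=h(v)-(\text{current degree of }v)-\sigma\cdot(\text{number of idle pairs containing }g).
\]
The current degree is $O(r+\delta m)=o(m)$, and $g$ lies in $(2/5+o(1))m$ idle pairs. Hence $f(v)=(\kappa+o(1))m$. The sum $T$ of all the $f(v)$ is even. Indeed, $\sum h(v)$ and the sum of the current degrees are even, the loose vertices already have the correct degree, and each idle pair contributes $2Nr\sigma$ to the last term.

Let $A_i$ be the set of vertices in the groups of class $i$, and let $T_i=\sum_{v\in A_i}f(v)$. The integers $x_i=T/2-T_{i+2}-T_{i+4}$ satisfy
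\[
x_{i-1}+x_i=T_i,\qquad x_i=(1/2+o(1))T_i .
\]
For $v\in A_i$, round $f(v)x_i/T_i$ up or down to an integer $f^+(v)$ so that $\sum_{A_i}f^+=x_i$. Put $f^-=f-f^+$. Then
\begin{equation}\label{eq:split}
f^\pm(v)=(\kappa/2+o(1))m\le2\varepsilon m,\qquad \sum_{A_i}f^+=\sum_{A_{i+1}}f^- .
\end{equation}

Fix $i$, and write $A=A_i$ and $B=A_{i+1}$. Call an auxiliary bipartite graph $J$ between $A$ and $B$ \emph{admissible} if:
\begin{itemize}
\item for each edge $vu$ with $v\in A$ and $u\in B$, the groups of $v$ and $u$ form an idle pair, and the team of $v$ is compatible with the module of $u$;
\item between any two groups there are at most $r/2$ edges, and these use distinct teams in $A$ and distinct modules in $B$.
\end{itemize}

\begin{claim}
There is an admissible $J$ with degrees $f^+$ on $A$ and $f^-$ on $B$.
\end{claim}

To prove this, take an admissible $J$ with as many edges as possible, subject to its degrees being at most the required values. Call a pair $vu\notin E(J)$ \emph{free} if $J+vu$ is admissible. For a fixed $v\in A$, a pair $vu$ can fail to be free only for the following reasons.
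\begin{enumerate}
\item The two groups are not an idle pair. This excludes a proportion $o(1)$ of $B$.
\item The module of $u$ is incompatible with the team of $v$. This excludes a proportion at most $N\varepsilon$.
\item The team of $v$ already sends an edge to the group of $u$. This excludes at most $2N\varepsilon m$ groups.
\item The module of $u$ already sends an edge to the group of $v$. This excludes at most $2Nr\varepsilon m$ modules, which have as many vertices as $2N\varepsilon m$ groups.
\item There are already $\lfloor r/2\rfloor\ge r/3$ edges between the two groups. This excludes at most $6N\varepsilon m$ groups.
\end{enumerate}
Since $B$ consists of $(1/5+o(1))m$ groups, the excluded proportion is at most $51N\varepsilon+o(1)<1/5$. The same count applies to a fixed $u\in B$.

Suppose the claim fails. By \eqref{eq:split}, there are $v\in A$ and $u\in B$ whose degrees are both too small. Let $B_0$ be the set of $u'\in B$ with $vu'$ free. Let $A_0$ be the set of $v'\in A$, outside the group of $v$, with $v'u$ free. Then $|B_0|\ge\frac34|B|$ and $|A\setminus A_0|\le\frac14|A|$. By maximality, every $u'\in B_0$ has degree exactly $f^-(u')$. By \eqref{eq:split} and $|A|=(1+o(1))|B|$, more edges meet $B_0$ than meet $A\setminus A_0$. So $J$ has an edge $v'u'$ with $v'\in A_0$ and $u'\in B_0$. Replace it by $vu'$ and $v'u$. These two edges lie between different pairs of groups, so the new graph is admissible. Only the degrees of $v$ and $u$ have changed, each rising by one. This contradicts maximality and proves the claim.

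\medskip\noindent
\textbf{Step 4: the remaining links.}
Let $F\subseteq A$ and $g\subseteq B$ be an idle pair of groups. The edges of $J$ between them match at most $r/2$ teams of $F$ to compatible modules of $g$. There remain $r'\ge r/2$ teams and $r'$ modules, each incompatible with at most $N\varepsilon r\le r'/2$ of the other kind. By Hall's theorem the matching extends to a perfect matching of teams to compatible modules.

Join the $N$ vertices of each team to $N$ sockets in the matched module, one socket for each vertex, using Lemma~\ref{lem:pattern}(c) as follows. If the matched pair does not come from $J$, use the $N$ translates of $S$. If it comes from an edge $vu$ of $J$, with $u=(z,\mu)$, use the second list in Lemma~\ref{lem:pattern}(c), and give $v$ the pattern of size $\sigma+1$.

Teams are independent, so this is a conflict-free link from $F$ to $g$. In it, the ends of the edges of $J$ between $F$ and $g$ have degree $\sigma+1$, and all other vertices have degree $\sigma$. Do this for all idle pairs and all $i\in\Z_5$. A vertex $v$ in a group gains $\sigma$ for each idle pair containing its group, plus $f^+(v)+f^-(v)=f(v)$. So its final degree is $h(v)$.
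\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:construction}

\subsection{Parameters}

Put
\[
E=d-\sqrt{tn},\qquad X=\Bigl(\frac{2\sigma}5+\frac{3\varepsilon}2\Bigr)\frac n{NE}.
\]
Since $n^{0.41}\le E\le cn$, we have $X=O(n^{0.59})$, and we can make $X$ larger than any given constant by taking $c$ small. Choose a prime $p$ with $\frac12\varepsilon X^{1/4}\le p\le\varepsilon X^{1/4}$, and put $\nu=p^2+p+1$. Let $q$ be the least prime with $q\ge\sqrt{X/\nu}$, and let $q'$ be the least multiple of $t+1$ with $q'\ge q$. Put
\[
r=qq',\qquad m=\Bigl\lfloor\frac{n-2\nu}{\nu Nr}\Bigr\rfloor .
\]
Then $q=\Theta(p)$. Also $q\ge\sqrt X/(p+1)\ge p^2/(\varepsilon^2(p+1))$, which gives
\begin{equation}\label{eq:pq}
p+1\le\varepsilon q,\qquad\text{and hence}\qquad (p+1)L\le\frac q{300t}.
\end{equation}
By the prime number theorem, $\nu r/X\to1$ as $X\to\infty$. So if $c$ is small and $n$ is large, then
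\begin{equation}\label{eq:kappa}
\kappa:=\frac Em-\frac{2\sigma}5\in[\varepsilon,2\varepsilon].
\end{equation}
Finally, let $R$ be the largest prime with $R\le\sqrt{Lm}-L$, and let $R'$ be the least multiple of $L$ with $R'\ge R$. We have
\begin{equation}\label{eq:sizes}
m=\Omega(n^{0.41}),\qquad R=\Theta(\sqrt m)=\Omega(n^{0.205}),\qquad p,q=O(n^{0.1475}).
\end{equation}
In particular \eqref{eq:mr} holds, and $R>\max(p+1,11)$. Moreover $RR'\le Lm$, and by \cite{BHP},
\begin{equation}\label{eq:R}
R=\sqrt{Lm}\,\bigl(1-O(R^{-0.475})\bigr).
\end{equation}

\subsection{The base graph and the fibres}

Let $\Pi$ be the polarity graph of order $p$. Its $\nu$ vertices are the one-dimensional subspaces of $\F_p^3$, and distinct vertices are adjacent if they are orthogonal. All degrees are $p$ or $p+1$. Two distinct vertices have at most one common neighbour, and exactly one if they are non-adjacent. So $\Pi$ is connected, and its edges are partitioned into \emph{blocks}: the triangles, and the single edges that lie in no triangle. At each vertex $x$, give the blocks containing $x$ distinct \emph{slopes} from $[p+1]$. Fix a linear order on $V(\Pi)$.

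Partition our $n$ vertices into fibres $V_x$, $x\in V(\Pi)$, as follows. Form $\lfloor(n-2\nu)/(Nr)\rfloor$ groups, each a copy of $\Gamma_r$ with
\[
M=\F_q\times\{0,\dots,q'-1\},
\]
and call the remaining vertices loose. Distribute the groups as evenly as possible among the fibres, and do the same with the loose vertices. Each fibre has $m$ or $m+1$ groups. It has at least two loose vertices, and only $O(1)$ of them, since $r=O(\nu)$.

Each group splits into $L$ \emph{units} $\{lt+1,\dots,lt+t\}\times M$, where $0\le l<L$. A unit induces a complete $t$-partite graph. Its parts $\{lt+j\}\times M$, $j\in[t]$, are its \emph{layers}.

In each fibre, list the units group by group, and cut the list into \emph{columns} of $R'$ consecutive units; the last column may be shorter. Since $L\mid R'$, each group lies in one column. There are at least $R$ full columns and at most $2R$ columns in all. A unit has \emph{address} $(k,w)$ if it is in position $w$ of column $k$, both counted from $0$. Put the groups of column $k$ in class $k\bmod5$. A column has $O(R)=o(m)$ groups, so each class has $(1/5+o(1))m$ groups.

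\subsection{Labels and cross edges}

Each vertex $v$ gets a label $\ell_a(v)\in[t]\times\F_q\times\F_R$ for each slope $a\in[p+1]$. If $v=(lt+j,(b,y))$ lies in the unit with address $(k,w)$, put
\begin{equation}\label{eq:label}
\ell_a(v)=\bigl(j,\ \ b+(aL+l)y+j\tau(y),\ \ w+ak\bigr),
\end{equation}
where $\tau(y)\in[t]$ is congruent to $y$ modulo $t$. The labels of loose vertices are chosen in Lemma~\ref{lem:parity}. All the other lemmas hold however they are chosen.

Let $xx'$ be an edge of $\Pi$ with $x<x'$, and let its block have slope $a$ at $x$ and slope $a'$ at $x'$. Let $v\in V_x$ and $v'\in V_{x'}$ have labels $\ell_a(v)=(i,\alpha,\xi)$ and $\ell_{a'}(v')=(j,\beta,\eta)$. Join them by a \emph{cross edge} if
\begin{equation}\label{eq:cross}
\alpha+\beta=ij\ \text{ in }\F_q\qquad\text{and}\qquad\eta=\xi+1\ \text{ in }\F_R .
\end{equation}
There are no other edges between fibres. Thus, if $u$ lies in a fibre adjacent to $V_x$, then its neighbourhood in $V_x$ has the form
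\begin{equation}\label{eq:nbhd}
\{v\in V_x:\ \ell_a(v)=(j,\,ij-\alpha,\,\eta)\text{ for some }j\in[t]\}.
\end{equation}
Here $a$ is the slope at $x$ of the relevant block, and $i,\alpha,\eta$ depend on $u$.

\begin{lemma}\label{lem:degree}
Every vertex lies in $\sqrt{tn}+o(m)$ cross edges.
\end{lemma}

\begin{proof}
Fix a fibre, a slope $a$ and $\eta\in\F_R$. We count the units with $w+ak=\eta$. Each full column has exactly one with $w<R$, and a shorter column has at most one with $w<R$. Each of the fewer than $L$ positions $w\ge R$ contributes at most two units, since it determines $k$ modulo $R$. So there are $Lm/R'+O(1)=Lm/R+O(1)$ such units.

By \eqref{eq:label}, for all $j$ and $\beta$, each of these units has exactly $q'$ vertices with $\ell_a=(j,\beta,\eta)$. By \eqref{eq:nbhd}, the number of cross edges at a vertex is therefore
\[
(p+O(1))\,t\,\bigl(q'Lm/R+O(q)\bigr)=tpq\,\frac{Lm}R+O(qR).
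\]
On the other hand, $n=\nu tLr(m+O(1))$ gives
\[
\sqrt{tn}=tpq\sqrt{Lm}\,(1+O(1/p))=tpq\sqrt{Lm}+O(qR).
\]
By \eqref{eq:R}, the two quantities differ by $O(qR+\sqrt n\,R^{-0.475})$. By \eqref{eq:sizes}, we have $qR=o(m)$ and $\sqrt n\,R^{-0.475}=O(n^{0.403})=o(m)$.
\end{proof}

\begin{lemma}\label{lem:parity}
The loose vertices can be labelled so that, for every $x$, the number of cross edges meeting $V_x$ has the same parity as $d|V_x|$.
\end{lemma}

\begin{proof}
We first show that we can prescribe the parity of the number of cross edges over each edge of $\Pi$. Consider a block, and number its edges by $i\in\{1,2,3\}$, or just $i=1$. For its $i$th edge $xx'$, with $x<x'$, designate a loose vertex in $V_x$ and one in $V_{x'}$. Use different vertices for different edges of the block. For the slopes of this block, give the two vertices the labels $(1,\alpha_i,3i)$ and $(1,0,3i+1)$ respectively, where $\alpha_i\in\{0,1\}$. Do this for every block, and let all other labels of loose vertices be $(1,0,0)$.

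Over $xx'$, the only possible cross edge between two loose vertices joins the designated pair, and it is present exactly when $\alpha_i=1$. The number of non-loose vertices of a fibre with label $(j,\beta,\eta)$ does not depend on $\beta$. So changing $\alpha_i$ changes the number of cross edges over $xx'$ by one, and does not change the number over any other edge.

Since $nd$ is even, $d|V_x|$ is odd for an even number of vertices $x$. Pair these vertices up and join each pair by a path in $\Pi$. Prescribe odd parity for exactly those edges that lie on an odd number of the paths.
\end{proof}

\begin{lemma}\label{lem:far}
If $u$ and $u'$ lie over distinct non-adjacent vertices of $\Pi$, then the pair $u,u'$ is covered using only cross edges and edges of groups.
\end{lemma}

\begin{proof}
Let $x$ be the common neighbour in $\Pi$. The two edges at $x$ lie in different blocks, so they have slopes $a\ne a'$ at $x$. By \eqref{eq:nbhd}, the neighbours of $u$ in $V_x$ are the vertices with $\ell_a=(j,\beta_j,\eta)$ for some $j\in[t]$. Those of $u'$ are the vertices with $\ell_{a'}=(j,\beta'_j,\eta')$ for some $j\in[t]$. Here $\beta_j,\beta'_j,\eta,\eta'$ are fixed.

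There is a unit whose address satisfies $0\le k,w<R$, $w+ak=\eta$ and $w+a'k=\eta'$. In its $j$th layer we solve
\[
b+(aL+l)y+j\tau(y)=\beta_j,\qquad b+(a'L+l)y+j\tau(y)=\beta'_j .
\]
By \eqref{eq:pq}, $(a-a')L\ne0$ in $\F_q$. So subtracting the equations determines $y\in\{0,\dots,q-1\}$, and then $b$ is determined. Thus every layer of the unit contains a common neighbour of $u$ and $u'$. These $t$ vertices form a clique.
\end{proof}

\subsection{Filling in the fibres}

Declare two distinct vertices $v,v'$ of the same fibre to be in \emph{conflict} if $\ell_a(v)=\ell_a(v')$ for some slope $a$.

For a fixed $a$, the $L$ units of a group have distinct third coordinates in \eqref{eq:label}. So the vertices of a group with a given value of $\ell_a$ lie in one layer of one unit, and there are at most $q'$ of them. Hence no edge of a group is a conflict. Also, each vertex has at most $(p+1)q'\le\varepsilon r$ conflicts in each group, by \eqref{eq:pq}. This is (H1).

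\begin{lemma}\label{lem:request}
Let $v\in V_x$, let $u$ lie in a fibre adjacent to $V_x$, and suppose that $uv$ is not a cross edge. Then there is a request $(v,\mathcal Q)$ in $V_x$, as in (H2), all of whose bundles lie in the neighbourhood of $u$.
\end{lemma}

\begin{proof}
Write the neighbourhood of $u$ as in \eqref{eq:nbhd}. In each of the first $R$ columns choose a unit with $w+ak=\eta$. Consider one of these units, and let $l$ be its index in its group $g$. For each of the at least $\lfloor q/t\rfloor$ values $y\in\{0,\dots,q-1\}$ with $\tau(y)=i$, take the module
\[
\mu_y=\bigl(-\alpha-(aL+l)y,\ y\bigr)
\]
of $g$. For a slope $a'$ and a vertex $(l't+j,\mu_y)$ of this module, the second coordinate of its label $\ell_{a'}$ is
\begin{equation}\label{eq:second}
ij-\alpha+\bigl((a'-a)L+l'-l\bigr)y .
\end{equation}

Taking $(a',l')=(a,l)$ shows that the bundle $\{lt+1,\dots,lt+t\}\times\{\mu_y\}$ lies in the neighbourhood of $u$. No vertex of this bundle has the same label $\ell_a$ as $v$, because $v$ is not adjacent to $u$.

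For every other pair $(a',l')$, the coefficient of $y$ in \eqref{eq:second} is a non-zero integer of absolute value less than $(p+1)L<q$. Equality with $\ell_{a'}(v)$ determines $j$ from the first coordinate, and then holds for at most one $y$. By \eqref{eq:pq}, at least
\[
\lfloor q/t\rfloor-(p+1)L\ge\frac q{2t}
\]
of the modules $\mu_y$ are therefore compatible with $v$.

Let $\mathcal Q$ consist of the corresponding bundles from all $R$ chosen units. They lie in distinct modules. Each class contains at least $\lfloor R/5\rfloor q/(2t)$ of them, which exceeds $n^{0.05}r$ by \eqref{eq:sizes}.
\end{proof}

In each fibre, make one request for each pair $(v,u)$ as in Lemma~\ref{lem:request}. This gives (H2). Let $h(v)$ be $d$ minus the number of cross edges at $v$. By Lemma~\ref{lem:degree} and \eqref{eq:kappa},
\[
h(v)=E+o(m)=(2\sigma/5+\kappa+o(1))m .
\]
By Lemma~\ref{lem:parity}, $h$ has even sum on each fibre. This gives (H3).

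Proposition~\ref{prop:completion} now provides a graph $H_x$ on each fibre $V_x$. Let $G$ be the union of the graphs $H_x$ and the cross edges. Then $G$ is $d$-regular and has $n$ vertices.

\medskip\noindent
\textbf{Every non-adjacent pair is covered.}
For a pair in one fibre, this holds because $H_x$ is $K_s$-saturated. For a pair $v,u$ in adjacent fibres, the request of Lemma~\ref{lem:request} gives a bundle joined to both. All other pairs are covered by Lemma~\ref{lem:far}.

\medskip\noindent
\textbf{$G$ is $K_s$-free.}
Suppose a triangle of $G$ meets three fibres, over $x_1<x_2<x_3$. These three vertices form a block of $\Pi$, so each vertex of the triangle uses the same label for both of its edges. By \eqref{eq:cross}, the third coordinates of these labels satisfy
\[
\xi_2=\xi_1+1,\qquad \xi_3=\xi_2+1,\qquad \xi_3=\xi_1+1,
\]
which is impossible. So every clique meets at most two fibres. A clique inside one fibre has fewer than $s$ vertices.

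Consider a clique that meets exactly two fibres, and use the labels for the corresponding edge of $\Pi$. On each side the labels of its vertices are distinct, since no conflict is an edge of $G$. We claim that under the relation \eqref{eq:cross}, two distinct labels $(i,\alpha,\xi)$ and $(i',\alpha',\xi')$ on one side have at most one common neighbour $(j,\beta,\eta)$ on the other. Indeed, a common neighbour forces
\[
\xi=\xi',\qquad \alpha-\alpha'=(i-i')j .
\]
Then $i\ne i'$, so $j$ is determined (as $q>t$), and hence so are $\beta$ and $\eta$.

It follows that the clique has only one vertex on one of the two sides. By \eqref{eq:nbhd}, the neighbours of that vertex on the other side have only $t$ different labels. So the clique has at most $t+1=s-1$ vertices.

\medskip
Thus $G$ is a $d$-regular $K_s$-saturated graph on $n$ vertices. This proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

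\bibitem{Alon} N. Alon, \emph{Triangle-free graphs of diameter 2}, manuscript,\\
\texttt{web.math.princeton.edu/\textasciitilde nalon/PDFS/remark1901.pdf}.

\bibitem{AEHK} N. Alon, P. Erd\H os, R. Holzman and M. Krivelevich, On $k$-saturated graphs with restrictions on the degrees, \emph{J. Graph Theory} 23 (1996), 1--20.

\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, The difference between consecutive primes, II, \emph{Proc. London Math. Soc.} 83 (2001), 532--562.

\bibitem{Bloom} T. F. Bloom, \emph{Erd\H os problems}, \texttt{www.erdosproblems.com/133}.

\bibitem{Brown} W. G. Brown, On graphs that do not contain a Thomsen graph, \emph{Canad. Math. Bull.} 9 (1966), 281--285.

\bibitem{DT} D. Davini and C. Timmons, Generalized sum-free sets and cycle saturated regular graphs, \emph{Integers} 22 (2022).

\bibitem{ERS} P. Erd\H os, A. R\'enyi and V. T. S\'os, On a problem of graph theory, \emph{Studia Sci. Math. Hungar.} 1 (1966), 215--235.

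\bibitem{FS} Z. F\"uredi and \'A. Seress, Maximal triangle-free graphs with restrictions on the degrees, \emph{J. Graph Theory} 18 (1994), 11--24.

\bibitem{GPTV} D. Gerbner, B. Patk\'os, Zs. Tuza and M. Vizer, Saturation problems with regularity constraints, \emph{Discrete Math.} 345 (2022), 112921; arXiv:2012.11165.

\bibitem{HS} D. Hanson and K. Seyffarth, $k$-saturated graphs of prescribed maximum degree, \emph{Congr. Numer.} 42 (1984), 169--182.

\bibitem{HL} I. Haviv and D. Levy, Symmetric complete sum-free sets in cyclic groups, \emph{Israel J. Math.} 227 (2018), 931--956.

\bibitem{Timmons} C. Timmons, Regular saturated graphs and sum-free sets, \emph{Discrete Math.} 345 (2022), 112659.

\bibitem{YYZ} G. Yang, Z. Yang and S. Zhang, On saturation problems for matchings with regularity constraints, arXiv:2509.17039.

\end{thebibliography}

\end{document}
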